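\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\pw}{pw}
\newcommand{\del}{\backslash}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\centerline{\Large\bf MINORS OF MATROIDS OF LARGE PATH-WIDTH}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $P$ be an apex-forest and $Q$ an outerplanar graph, each with at most $k$ vertices. We show that every matroid of branch-width at most $w$ and path-width at least $(32wk)^{4w+2}$ has a minor isomorphic to the cycle matroid of $P$ or of $Q$, and that the exponent is optimal up to a constant factor. For matroids representable over a fixed finite field, large path-width alone forces one of the two minors. This extends the excluded forest theorem to matroids, and it implies the theorem of Dang and Thomas on $2$-connected graphs of large path-width.
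\end{abstract}

\section{Introduction}

Our matroids and graphs are finite, and our terminology is that of Oxley~\cite{Oxley}. Graphs may have loops and parallel edges, except that apex-forests and outerplanar graphs are taken to be simple. An {\em apex-forest} is a graph that can be made into a forest by deleting one vertex. The cycle matroid of a graph $G$ is $M(G)$, and an {\em $N$ minor} of a matroid is a minor isomorphic to $N$. For a matroid $M$ with ground set $E$ and rank function $r$, and for $X\subseteq E$, we put
$$\lambda_M(X)=r(X)+r(E-X)-r(E).$$
The set $X$ is a {\em separator} if $\lambda_M(X)=0$, and the minimal non-empty separators are the {\em components} of $M$. The {\em path-width} $\pw(M)$, studied by Kashyap~\cite{Kashyap}, is the least integer $p$ such that $E$ has a linear order in which every initial segment $X$ satisfies $\lambda_M(X)\le p$. A {\em hierarchy} of $M$ is a family $\cH$ of non-empty subsets of $E$ such that
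\begin{itemize}
\item[(H1)] $E\in\cH$, and every two members of $\cH$ are disjoint or nested, and
\item[(H2)] every member of $\cH$ of size at least two is the union of two disjoint members, called its {\em children}.
\end{itemize}
The {\em width} of $\cH$ is $1+\max\{\lambda_M(Z):Z\in\cH\}$. Hierarchies are rooted branch-decompositions, and the least width of a hierarchy is the {\em branch-width} of $M$.

The graphs of large path-width were described by Robertson and Seymour~\cite{GM1}:

\begin{theorem}\label{thm:forest}
The graphs that exclude a fixed forest as a minor have bounded path-width.
\end{theorem}

The companion theorem about tree-width and planar graphs~\cite{GM5} was carried over to matroids by Geelen, Gerards and Whittle~\cite{GGW}:

\begin{theorem}\label{thm:grid}
Let $\mathbb F$ be a finite field and $H$ a planar graph. The $\mathbb F$-representable matroids with no $M(H)$ minor have bounded branch-width.
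\end{theorem}

Theorem~\ref{thm:forest} cannot be usefully translated in the same way, since the cycle matroid of a forest has path-width zero. In search of the right matroid statement, Seymour~\cite[Open Problem~2.1]{Dean} proposed the following statement about graphs. It was proved by Dang and Thomas~\cite{DT}, and independently by Huynh, Joret, Micek and Wood~\cite{HJMW}.

\begin{theorem}\label{thm:DT}
Let $P$ be an apex-forest and $Q$ an outerplanar graph. The $2$-connected graphs with neither a $P$ minor nor a $Q$ minor have bounded path-width.
\end{theorem}

Dang~\cite{Dang} found analogues of Theorem~\ref{thm:DT} for graphs of higher connectivity, but as far as we know the matroid problem has remained open, even for binary matroids. We solve it in the generality of Theorem~\ref{thm:grid}:

\begin{theorem}\label{thm:field}
Let $\mathbb F$ be a finite field, $P$ an apex-forest and $Q$ an outerplanar graph. There exists an integer $p=p(\mathbb F,P,Q)$ such that every $\mathbb F$-representable matroid of path-width at least $p$ has an $M(P)$ or $M(Q)$ minor.
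\end{theorem}

Theorem~\ref{thm:DT} follows from the graphic case of Theorem~\ref{thm:field}. The latter is in turn a consequence of our main result, which needs no representability and gives an explicit bound:

\begin{theorem}\label{thm:main}
Let $k,w\ge1$ be integers, and let $P$ be an apex-forest and $Q$ an outerplanar graph, each with at most $k$ vertices. Every matroid of branch-width at most $w$ and path-width at least $(32wk)^{4w+2}$ has an $M(P)$ or $M(Q)$ minor.
\end{theorem}

Indeed, $P$ is planar, so in Theorem~\ref{thm:field} we may assume by Theorem~\ref{thm:grid} that the branch-width is bounded. Each of the two families contains $2$-connected graphs of arbitrarily large path-width~\cite{DT}, and by Lemma~\ref{lem:graphpw} below their cycle matroids have unbounded path-width. Also, branch-width exceeds path-width by at most two. Thus a minor-closed class of matroids has bounded path-width if and only if it has bounded branch-width and omits $M(P)$ and $M(Q)$ for some apex-forest $P$ and some outerplanar graph $Q$. The uniform matroids $U_{n,2n}$ show that the condition on branch-width cannot be dropped. We do not know whether it can be replaced by the exclusion of one uniform matroid.

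For fixed $w$ the bound in Theorem~\ref{thm:main} is a polynomial in $k$, and its degree has to grow linearly with $w$. This is so already when $P=Q$ is a {\em fan}, that is, a path together with a vertex adjacent to all its vertices:

\begin{theorem}\label{thm:lower}
Let $j,m\ge1$ be integers, and let $F$ be the fan with $5jm+5$ vertices. There exists a matroid of branch-width at most $j+3$ and path-width at least $m^j$ with no $M(F)$ minor.
\end{theorem}

\noindent Hence for fixed $w\ge4$ the best bound in Theorem~\ref{thm:main} is $\Omega(k^{w-3})$ and $O(k^{4w+2})$.

Two other results are close to ours. Gollin, Hendrey, Mayhew and Oum~\cite{GHMO} showed that a matroid of bounded branch-width and large branch-depth has the cycle matroid of a large fan as a minor. Choi and Oum~\cite{CO}, using a theorem of Boja\'nczyk and Ohlmann, recently showed that every graph of large linear rank-width has a given tree as a vertex-minor. The path-width of a binary matroid is the linear rank-width of its fundamental graph, but matroid minors correspond to the more restrictive pivot-minors, and so their theorem does not supply a matroid minor. We use neither result.

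The plan of the proof is to split a connected matroid of large path-width, at a prescribed element, into a series or parallel connection of two matroids of large path-width, and then to repeat inside both. The splitting requires a circuit through two given elements whose contraction leaves the path-width large. Such a circuit need not exist, even through one element: if an element is freely placed, then every circuit containing it is spanning. We show that bounded branch-width limits how many such elements can be accumulated, so that some minor of large path-width is hereditarily free of them. In that minor the required circuits exist. The device of collecting many failed attempts and refuting one of them with a separation of small order resembles the ``lollipop'' arguments of~\cite{KMOW,GHMO}, and our final induction is the Ramsey argument for binary trees used in both \cite{DT} and~\cite{HJMW}.

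Section~\ref{sec:graphs} derives Theorem~\ref{thm:DT} from Theorem~\ref{thm:field}. Section~\ref{sec:hier} collects facts about path-width and hierarchies. In Section~\ref{sec:tame} we find the minor just described, in Section~\ref{sec:circuits} we find the circuits, and in Section~\ref{sec:rooted} we carry out the splitting. Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Sections~\ref{sec:main} and~\ref{sec:lower}.

\section{Proof of Theorem~\ref{thm:DT}}\label{sec:graphs}

Here we check that Theorem~\ref{thm:field} implies Theorem~\ref{thm:DT}. We must compare the two notions of path-width, and we must allow for different graphs having the same cycle matroid.

We use the following standard facts throughout the paper. The function $\lambda$, path-width and branch-width are invariant under duality. When one element is deleted or contracted, none of them increases, and each drops by at most one. The path-width of a matroid is the largest path-width of a component. Finally, for all $A,X\subseteq E(M)$,
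\begin{equation}\label{eq:super}
\lambda_M(A)\ge\lambda_{M|X}(A\cap X)+\lambda_{M/X}(A-X).
\end{equation}
To see this, add the submodular inequality $r(A)\ge r(A\cap X)+r_{M/X}(A-X)$ to the same inequality for the complement of $A$.

\begin{lemma}\label{lem:graphpw}
Let $G$ be a graph with no isolated vertices such that $M(G)$ is connected and has path-width at most $p$. Then $G$ has path-width at most $f(p)=3p^2+5p+1$.
\end{lemma}

\begin{proof}
We use induction on $p$. We may assume that $G$ has at least two edges, and so $p\ge1$. Let $M=M(G)$, fix an order of $E(G)$ showing that $\pw(M)\le p$, and let $a$ and $b$ be its first and last edges. For $X\subseteq E(G)$ let $G[X]$ consist of the edges in $X$ and their ends, and let $\partial X$ be the set of vertices incident both with an edge in $X$ and with an edge not in $X$. Every non-empty proper subset $X$ of $E(G)$ has $|\partial X|\ge2$. Call $X$ {\em pendant} if $|\partial X|=2$ and $a,b\notin X$.

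\begin{claim}\label{cl:pendant}
If $X$ is pendant, then $G[X]$ has path-width at most $f(p-1)+2$.
\end{claim}

\noindent
Let $\partial X=\{u,v\}$ and $Y=E(G)-X$. Adding a new edge $uv$ to either $G[X]$ or $G[Y]$ gives a graph with connected cycle matroid. An element of a connected matroid can be either deleted or contracted so as to keep it connected, and hence one of $M|Y$ and $M/X$ is connected. Every non-empty proper initial segment contains $a$ but not $b$, so by~\eqref{eq:super} one of $M/Y$ and $M|X$ has path-width at most $p-1$.

The matroid $M/Y$ is the cycle matroid of the graph obtained from $G[X]$ by identifying $u$ and $v$, and every component of $G[X]\del\{u,v\}$ lies in a block of that graph. So in the first case the claim follows by induction. In the second case the blocks of $G[X]$ form a chain from $u$ to $v$, and each has a path-decomposition of width at most $f(p-1)$. We add to all bags of each block the at most two cutvertices of $G[X]$ that it contains, and concatenate. This proves Claim~\ref{cl:pendant}.
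\medskip

Partition $E(G)-\{a,b\}$ into as few pendant sets as possible; a partition exists, since its one-element subsets are pendant. Let $G'$ be obtained by replacing each part $X$ with an edge joining the vertices of $\partial X$. Then $G'$ is a connected minor of $G$, and every pendant set of $G'$ has size one. Order $E(G')$ so that $\lambda_{M(G')}(A)\le p$ for every initial segment $A$.

Let $A$ be a non-empty proper initial segment, and let $m=|\partial A|$. Form a bipartite graph $H$ whose vertices are the components of $G'[A]$ and of $G'[E(G')-A]$, with an edge for each $v\in\partial A$ joining the two components that contain $v$. Then $\lambda_{M(G')}(A)=m-|V(H)|+1$, and $H$ has minimum degree at least two. A vertex of $H$ of degree two that contains neither $a$ nor $b$ is a single edge of $G'$. No two such vertices are adjacent, for their union would be pendant, and so there are at most $m/2$ of them. Summing degrees gives $2m\ge3|V(H)|-m/2-2$. Hence $p\ge(m+2)/6$, that is, $m\le6p-2$.

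For each edge $e$ of $G'$ take a path-decomposition of width at most $f(p-1)+2$ of the subgraph of $G$ that $e$ represents. Add to all its bags the ends of $e$ and the set $\partial A$, where $A$ is the set of edges preceding $e$. Concatenating these gives a path-decomposition of $G$ of width at most $f(p-1)+2+6p=f(p)$.
\end{proof}

\begin{definition}
For a tree $T$ let $T^+$ be obtained from $T$ by adding an {\em apex} adjacent to every vertex. Let $T_k$ be the complete binary tree of height $k$. Let $\cQ_0$ consist of one edge, the {\em base}. To obtain $\cQ_{k+1}$ from $\cQ_k$ we add, for each edge created in the previous step (the base, if $k=0$), a new vertex adjacent to both its ends. Equivalently, $\cQ_{k+1}$ consists of a triangle through the base and two copies of $\cQ_k$ glued along their bases to the other two edges of the triangle.
\end{definition}

The next lemma follows from~\cite[Section~2]{HJMW}, where it is shown that every tree with $n\ge1$ vertices is a minor of $T_{n-1}$ and every outerplanar graph with $n\ge2$ vertices is a minor of $\cQ_{n-1}$.

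\begin{lemma}\label{lem:universal}
Every apex-forest with at most $k$ vertices is isomorphic to a minor of $T_k^+$, and every outerplanar graph with at most $k$ vertices is isomorphic to a minor of $\cQ_k$.
\end{lemma}

\begin{lemma}\label{lem:whitney}
For every $k\ge1$ there exists a tree $T$ such that the following hold for every graph $H$ with no isolated vertices.
\begin{itemize}
\item[\rm(i)] If $M(H)\cong M(\cQ_k)$, then $H\cong\cQ_k$.
\item[\rm(ii)] If $M(H)\cong M(T^+)$, then $H$ has a $T_k^+$ minor.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=|V(T_k)|$, and let $T$ be the complete $n$-ary tree of height $n(n+1)$. Both $\cQ_k$ and $T^+$ are built from one edge by repeatedly joining a new vertex to both ends of an existing edge $g$. The two new edges form a circuit with $g$ and raise the rank. Hence the corresponding edges of $H$ also join a new vertex to the two ends of $g$, and the only freedom is which edge goes to which end. In $\cQ_k$ the two edges play symmetric roles, and (i) follows.

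For (ii), let $e_v$ be the edge of $H$ that corresponds to the edge between $v\in V(T)$ and the apex. We name the ends of $e_v$ as $x_v$ and $y_v$, arbitrarily if $v$ is the root. If $v$ is a child of $u$, we can choose the names so that either $x_v=x_u$ and $y_v$ is a new vertex adjacent to $y_u$, or $y_v=y_u$ and $x_v$ is a new vertex adjacent to $x_u$. Color $uv$ red in the first case and blue in the second, and let $R$ and $B$ be the two color classes. The vertices $x_v$ span a copy of $T/R$, the vertices $y_v$ span a disjoint copy of $T/B$, and each vertex of either copy has a neighbor in the other. So $H$ has both $(T/R)^+$ and $(T/B)^+$ as minors.

If some vertex of $T$ has $n$ levels of edges below it that are entirely red, then $T/B$ contains the complete $n$-ary tree of height $n$. Otherwise every vertex at depth less than $n^2$ has, in each of the $n$ branches below it, a blue edge within $n+1$ levels. Using this $n$ times, starting from the root, we find the complete $n$-ary tree of height $n$ as a minor of $T/R$. That tree contains $T_k$, and (ii) follows.
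\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DT}, assuming Theorem~\ref{thm:field}]
Let $k\ge|V(P)|,|V(Q)|$, and let $T$ be as in Lemma~\ref{lem:whitney}. If a $2$-connected graph $G$ has sufficiently large path-width, then by Lemma~\ref{lem:graphpw} and Theorem~\ref{thm:field} the binary matroid $M(G)$ has an $M(T^+)$ or $M(\cQ_k)$ minor. This minor is $M(H)$ for some minor $H$ of $G$ with no isolated vertices. By Lemmas~\ref{lem:whitney} and~\ref{lem:universal} the graph $G$ has a $P$ or $Q$ minor.
\end{proof}

\section{Hierarchies}\label{sec:hier}

The purpose of this section is Lemma~\ref{lem:split}, which finds many disjoint members of a hierarchy that have large path-width. The inequality in (i) below also appears in~\cite{GHMO}.

\begin{lemma}\label{lem:basic}
Let $M$ be a matroid with ground set $E$.
\begin{itemize}
\item[\rm(i)] If $N$ is a minor of $M$ with ground set $X$, then $\lambda_M(Y)\le\lambda_N(Y)+\lambda_M(X)$ for every $Y\subseteq X$.
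\item[\rm(ii)] The path-widths of two minors of $M$ with the same ground set $X$ differ by at most $\lambda_M(X)$.
\item[\rm(iii)] If $\emptyset=S_0\subseteq S_1\subseteq\cdots\subseteq S_m=E$ and $\lambda_M(S_i)\le w$ for all $i$, then $\pw(M|(S_i-S_{i-1}))\ge\pw(M)-2w$ for some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=(M/C)|X$. Statement (i) is the sum of the submodular inequalities
\begin{align*}
r(Y)+r(X\cup C)&\le r(Y\cup C)+r(X),\\
r(E-Y)+r(C)&\le r((X-Y)\cup C)+r(E-X).
\end{align*}
If $N'$ is another minor with ground set $X$, then $\lambda_{N'}(Y)\le\lambda_M(Y)\le\lambda_N(Y)+\lambda_M(X)$, which gives (ii).

For (iii) let $X=S_i-S_{i-1}$ and $Y\subseteq X$. Subadditivity of the rank gives
$$\lambda_M(S_{i-1}\cup Y)-\lambda_{M|X}(Y)\le r(S_{i-1})+r(X)+r(E-S_i)-r(E).$$
The right side equals $\lambda_{M|S_i}(S_{i-1})+\lambda_M(S_i)$, which is at most $2w$. Now concatenate optimal orders of the matroids $M|(S_i-S_{i-1})$.
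\end{proof}

\begin{lemma}\label{lem:split}
Let $\cH$ be a hierarchy of width at most $w$ of a matroid $M$, let $s\ge1$ and $j\ge0$ be integers, and let $W\subseteq E(M)$ satisfy $\pw(M|W)\ge s+2jw$. Then there exist $2^j$ pairwise disjoint sets $Z\in\cH$ with $\pw(M|(W\cap Z))\ge s$.
\end{lemma}

\begin{proof}
Write $\pi(Z)=\pw(M|(W\cap Z))$. By induction on $j$ it suffices to show that every $Z\in\cH$ with $\pi(Z)\ge s+2w$ includes two disjoint members of $\cH$ on which $\pi$ is at least $s$. Suppose not. Then the members $Z'\subseteq Z$ with $\pi(Z')\ge s$ form a chain $Z_1\subset\cdots\subset Z_m=Z$, in which each set is a child of the next. As $s\ge1$, the set $Z_1$ has at least two elements; let $Z_0$ be one of its children. The sets $Z_0,Z_1-Z_0,\ldots,Z_m-Z_{m-1}$ belong to $\cH$ but not to the chain, and so $\pi$ is less than $s$ on each of them. This contradicts Lemma~\ref{lem:basic}(iii) applied to $M|(W\cap Z)$.
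\end{proof}

\section{Tame Minors}\label{sec:tame}

We now dispose of the elements that behave as if they were freely placed. Lemma~\ref{lem:tame} says that this can be done by passing to a minor whose path-width is still large.

\begin{definition}
Let $t,d\ge1$ be integers. An element $e$ of a matroid $N$ is {\em $d$-wild} if $e$ is not a coloop and $\pw(N/C)<\pw(N)-d$ for every circuit $C$ containing $e$. A matroid $M$ is {\em $(t,d)$-tame} if no minor of $M$ or of $M^*$ of path-width at least $t$ has a $d$-wild element.
\end{definition}

Minors and duals of $(t,d)$-tame matroids are $(t,d)$-tame.

\begin{lemma}\label{lem:coindep}
Let $M$ be a matroid of branch-width at most $w$, and let $F$ be a coindependent set of size $2w+1$. Then some circuit $C$ intersects $F$ and satisfies $\pw(M/C)\ge\pw(M)-3w$.
\end{lemma}

\begin{proof}
Some circuit intersects $F$, so we may assume that $\pw(M)>3w$. By Lemma~\ref{lem:split} there are two disjoint sets $Z$ with $\lambda_M(Z)\le w$ and $\pw(M|Z)\ge\pw(M)-2w$. For one of them the set $F'=F-Z$ has more than $w$ elements. Let $E=E(M)$; then $r(E-F')=r(E)$. If every element of $F'$ were a coloop of $M\del Z$, then
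$$\lambda_M(Z)=r(Z)+r(E-Z-F')+|F'|-r(E-F')\ge|F'|>w.$$
So some circuit $C$ intersects $F'$ and is disjoint from $Z$. By Lemma~\ref{lem:basic}(ii) we have $\pw((M/C)|Z)\ge\pw(M|Z)-w$, and hence $C$ is as required.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $h,w\ge1$ be integers, and let $M$ be a matroid of branch-width at most $w$ and path-width at least $(5w+1)(h+2)^{4w+1}$. Then for some integers $t\ge1$ and $d\ge5w+1$ the matroid $M$ has a $(t,d)$-tame minor of path-width $t+hd$.
\end{lemma}

\begin{proof}
Let $n=4w+1$, and let $d_j=(5w+1)(h+2)^{n-j}$ for $j=0,1,\ldots,n$. Then
\begin{equation}\label{eq:sum}
\sum_{i=j+1}^n(hd_i+1)\le(h+1)\sum_{i=j+1}^nd_i=d_j-5w-1.
\end{equation}
Suppose that the lemma fails for $M$. We construct matroids $M_0=M,M_1,\ldots,M_n$, each a minor of the previous one, whose path-widths $p_j$ satisfy $p_j\ge p_{j-1}-hd_j-1$.

Assume that $M_{j-1}$ has been constructed. The number $t=p_{j-1}-hd_j$ is positive by~\eqref{eq:sum}, because $p_0\ge d_0$. Hence $M_{j-1}$ is not $(t,d_j)$-tame, and so it has a minor $N_j$ of path-width at least $t$ with an element $f_j$ that is $d_j$-wild in $N_j$ or in $N_j^*$. Choose one of the two alternatives. In the first we call $j$ {\em primal} and put $M_j=N_j\del f_j$, and in the second we put $M_j=N_j/f_j$. This completes the construction.

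After dualizing all these matroids if necessary, we may choose a set $J$ of exactly $2w+1$ primal indices. If $j\in J$ and $C'$ is a circuit of $N_j$ containing $f_j$, then by~\eqref{eq:sum}
\begin{equation}\label{eq:wild}
\pw(N_j/C')\le\pw(N_j)-d_j-1\le p_j-d_j<p_n-5w.
\end{equation}

Next we put the elements of $F=\{f_j:j\in J\}$ back into $M_n$. Let $R_n=M_n$. Given a minor $R_j$ of $M_j$, we define a minor $R_{j-1}$ of $M_{j-1}$ as follows. If $j\notin J$, let $R_{j-1}=R_j$. If $j\in J$, write $R_j=M_j/I_j\del D_j$ with $D_j$ coindependent in $M_j$, as is possible for every minor, and let $R_{j-1}=N_j/I_j\del D_j$. Then $R_{j-1}\del f_j=R_j$. The set $E(M_j)-D_j$ spans $M_j$, and hence spans $N_j$, because $f_j$ is not a coloop of $N_j$. Thus $f_j$ is not a coloop of $R_{j-1}$. It follows that $R_0\del F=M_n$ and that $F$ is coindependent in $R_0$.

By Lemma~\ref{lem:coindep} some circuit $C$ of $R_0$ intersects $F$ and satisfies $\pw(R_0/C)\ge p_n-3w$. Let $j\in J$ be least with $f_j\in C$. The matroid $R_{j-1}$ is obtained from $R_0$ by deleting at most $2w$ elements, none of them in $C$. So $C$ is a circuit of $R_{j-1}$ and $\pw(R_{j-1}/C)\ge p_n-5w$. There is a circuit $C'$ of $N_j$ with $C\subseteq C'\subseteq C\cup I_j$, and $R_{j-1}/C$ is a minor of $N_j/C'$. This contradicts~\eqref{eq:wild}.
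\end{proof}

\section{A Theorem about Circuits}\label{sec:circuits}

Tameness provides a circuit through one given element whose contraction costs little path-width. Theorem~\ref{thm:circuit}, the central step of the paper, provides one through two given elements.

From here through Lemma~\ref{lem:ramsey} we fix positive integers $t,d,w$ and put
$$c=w(d+8).$$
A matroid is {\em good} if it is $(t,d)$-tame and has branch-width at most $w$. Minors and duals of good matroids are good.

\begin{lemma}\label{lem:insulate}
Let $M$ be a good matroid with ground set $E$, let $\ell\ge0$ be an integer, and let $X\subseteq E$ satisfy $\lambda_M(X)\le\ell$ and $\pw(M|X)\ge t+\ell d$. Then there exists $Y\subseteq X$ such that $Y$ is a separator of $M/(X-Y)$ and $\pw(M/(E-Y))\ge\pw(M|X)-\ell d$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\lambda_M(X)=0$, then we take $Y=X$. Otherwise let $I$ be a basis of $M/X$. Then $(M/I)|X=M|X$, the set $X$ spans $M/I$, and $E-X-I$ has rank $\lambda_M(X)>0$ in $M/I$. Choose $f\in E-X-I$ that is not a loop of $M/I$, and let $N=(M/I)|(X\cup\{f\})$. Then $f$ is neither a loop nor a coloop of $N$, and $\pw(N)\ge\pw(M|X)\ge t$. By tameness $N$ has a circuit $C$ containing $f$ with $\pw(N/C)\ge\pw(M|X)-d$.

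Let $Z=C-\{f\}$. Then $Z$ is non-empty and $N/C=N/Z\del f=(M/Z)|(X-Z)$. Some circuit of $M$ lies between $C$ and $C\cup I$. It is contained in $Z\cup(E-X)$ and intersects both these sets, and so $r(Z\cup(E-X))<r(Z)+r(E-X)$. Therefore
$$\lambda_{M/Z}(X-Z)=r(X)+r(Z\cup(E-X))-r(Z)-r(E)<\lambda_M(X).$$
The induction hypothesis applied to $M/Z$, $X-Z$ and $\ell-1$ gives the required set $Y$.
\end{proof}

\begin{lemma}\label{lem:directsum}
Every good matroid $M$ of path-width $p\ge t+c$ has a minor $N_1\oplus N_2$, where $N_1$ and $N_2$ are connected and have path-width at least $p-c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split} there are disjoint sets $Z_1,Z_2$ with $\lambda_M(Z_i)\le w$ and $\pw(M|Z_i)\ge p-2w$. Let $Y\subseteq Z_1$ be given by Lemma~\ref{lem:insulate} with $\ell=w$, and let $M'=M/(Z_1-Y)$. Since $Y$ is a separator of $M'$, the matroid $M'|(Y\cup Z_2)$ is the direct sum of $M'|Y=M/(E(M)-Y)$ and $M'|Z_2$. The former has path-width at least $p-2w-wd$, and the latter at least $p-3w$ by Lemma~\ref{lem:basic}(ii). Take a component of largest path-width in each.
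\end{proof}

\begin{theorem}\label{thm:circuit}
Let $M$ be a connected good matroid of path-width $p\ge t+c$, and let $a,b$ be distinct elements of $M$. Then some circuit $C$ contains $a$ and $b$ and satisfies $\pw(M/C)\ge p-c$.
\end{theorem}

\begin{proof}
Suppose not. Let $E=E(M)$, let $s=p-8w\ge t+wd$, and let $\cH$ be a hierarchy of $M$ of width at most $w$. A {\em cell} is a component of $M|Z$ for some $Z\in\cH$. By (H1) every two cells are disjoint or nested, and by Lemma~\ref{lem:basic}(i) every cell $X$ has $\lambda_M(X)\le w$. Call a cell $X$ {\em heavy} if $a,b\notin X$ and $\pw(M|X)\ge s$. Let $X_1,\ldots,X_m$ be the heavy cells that are minimal under inclusion. They are pairwise disjoint, and a heavy cell that intersects $X_i$ includes it.

By Lemma~\ref{lem:insulate} there is a set $Y_i\subseteq X_i$ that is a separator of $M/(X_i-Y_i)$ and satisfies $\pw(M/(E-Y_i))\ge s-wd=p-c$. A circuit that contains $a$ and $b$ and is disjoint from $Y_i$ would satisfy the theorem. Hence $a$ and $b$ lie in different components of $M\del Y_i$, which we denote by $A_i$ and $B_i$, respectively.

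\begin{claim}\label{cl:meet}
Every component of $M\del Y_i$ intersects $X_i$.
\end{claim}

\noindent
Suppose that a component $K$ is disjoint from $X_i$. We have
$$r(K)+r(E-Y_i-K)=r(E-Y_i).$$
Both $E-Y_i-K$ and $E-Y_i$ include $X_i-Y_i$, and $Y_i$ is a separator of $M/(X_i-Y_i)$. So adding $Y_i$ raises the ranks of these two sets by the same amount:
$$r(E-K)-r(E-Y_i-K)=r(E)-r(E-Y_i).$$
The sum of the two equations says that $\lambda_M(K)=0$, although $M$ is connected. This proves Claim~\ref{cl:meet}.
\medskip

Let $S_i=A_i\cup X_i$.

\begin{claim}\label{cl:chain}
If $i\ne j$, then $S_i\subseteq S_j-X_j$ or $S_j\subseteq S_i-X_i$.
\end{claim}

\noindent
Assume first that $X_j\cap A_i=\emptyset$. By Claim~\ref{cl:meet} the restriction of $M$ to $S_i=A_i\cup X_i$ is connected. This set contains $a$ and is disjoint from $X_j$, and hence from $Y_j$. So $S_i\subseteq A_j-X_j$, as required.

Assume now that $X_j$ intersects $A_i$. Since $M|X_j$ is connected and $X_j\cap Y_i=\emptyset$, we have $X_j\subseteq A_i$, and so $X_j\cap B_i=\emptyset$. The previous argument with $b$ in place of $a$ shows that $B_i\cup X_i\subseteq B_j$. Thus $X_i\cap A_j=\emptyset$, which is the first case with $i$ and $j$ exchanged. This proves Claim~\ref{cl:chain}.
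\medskip

Put $S_0=\emptyset$, $S_{m+1}=E$ and $X_0=X_{m+1}=\emptyset$. By Claim~\ref{cl:chain} we may choose the numbering so that
\begin{equation}\label{eq:chain}
S_{i-1}\subseteq S_i\quad\hbox{and}\quad X_i\subseteq S_i-S_{i-1}\qquad(i=1,\ldots,m+1).
\end{equation}
For every $i$ the set $E-S_i$ is a separator of $M\del X_i$, and so $\lambda_M(S_i)\le\lambda_M(X_i)\le w$ by Lemma~\ref{lem:basic}(i). By Lemma~\ref{lem:basic}(iii) there is an index $i$ such that $W=S_i-S_{i-1}$ satisfies $\pw(M|W)\ge p-2w=s+6w$.

By Lemma~\ref{lem:split} there are eight disjoint sets $Z\in\cH$ with $\pw(M|(W\cap Z))\ge s$. The matroid $M|(W\cap Z)$ is the direct sum of the matroids $M|(W\cap K)$ over all components $K$ of $M|Z$. So there are eight disjoint cells $K$ with $\pw(M|(W\cap K))\ge s$. At least six of them are heavy, and each of $X_{i-1}$ and $X_i$ intersects at most one of the heavy ones. We may therefore choose a heavy cell $K$ that intersects $W$ and is disjoint from $X_{i-1}\cup X_i$.

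Since $M|K$ is connected and $E-S_i$ is a separator of $M\del X_i$, we have $K\subseteq S_i$. Likewise $K\subseteq E-S_{i-1}$. Thus $K\subseteq W$. But $K$ includes a minimal heavy cell $X_j$, and $j\ne i$, contrary to~\eqref{eq:chain}.
\end{proof}

\section{Rooted Matroids}\label{sec:rooted}

In this section we turn the circuits of Theorem~\ref{thm:circuit} into series and parallel connections. The outcome is Lemma~\ref{lem:step}.

\begin{definition}
A {\em rooted matroid} is a connected matroid with at least two elements, one of which is designated as the {\em root}. Its dual has the same root. For rooted matroids we write $N\preceq M$ if some isomorphism from $N$ to a minor of $M$ maps root to root. We denote by $N_1\parallel N_2$ the parallel connection of disjoint copies of $N_1$ and $N_2$ along their roots, rooted at the common element. The series connection is $N_1+N_2=(N_1^*\parallel N_2^*)^*$, and the {\em $2$-sum} is obtained from $N_1\parallel N_2$ by deleting the root. We write $U$ for the rooted matroid $U_{1,2}$; note that $U^*=U$.
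\end{definition}

Thus $N\parallel U$ and $N+U$ arise from $N$ by adding an element in parallel and in series with the root, respectively. We need the following standard facts and their duals; see~\cite[Sections~7.1 and~8.3]{Oxley}.
\begin{itemize}
\item[(C1)] Any two elements of a connected matroid form the ground set of a $U_{1,2}$ minor.
\item[(C2)] The matroid $N_1\parallel N_2$ is connected, and forming it commutes with deleting and contracting elements other than the root. In particular $N_i\preceq N_1\parallel N_2$, and if $N_i'\preceq N_i$ for $i=1,2$, then $N_1'\parallel N_2'\preceq N_1\parallel N_2$.
\item[(C3)] If $M$ is connected and $(X_1,X_2)$ is a partition of $E(M/g)$ into non-empty separators of $M/g$, then the two matroids $M|(X_i\cup\{g\})$ are connected, and $M$ is their parallel connection along $g$.
\item[(C4)] If $M$ is connected and $(X_1,X_2)$ is a partition of $E(M)$ with $|X_1|,|X_2|\ge2$ and $\lambda_M(X_1)\le1$, then $M$ is the $2$-sum, along a new element $b$, of connected matroids $M_i$ on $X_i\cup\{b\}$. Each $M_i$ is isomorphic to a minor of $M$, and $M_i\del b=M|X_i$.
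\end{itemize}

\begin{lemma}\label{lem:pair}
Let $C$ be a circuit of a connected matroid $M$, let $a,b\in C$ be distinct, and let $K$ be a component of $M/C$. Then $M$ has connected minors $L$ and $L'$, each having $(M/C)|K$ as a minor, such that
\begin{itemize}
\item[\rm(i)] $\{a,b\}$ is a circuit or a cocircuit of $L$, and
\item[\rm(ii)] $\{a,g\}$ is a circuit of $L'$ for some $g\in C-\{a\}$.
\end{itemize}
More precisely, $L/\{a,b\}=L'/\{a,g\}=(M/C)|K$.
\end{lemma}

\begin{proof}
The set $K$ is not a separator of $M|(C\cup K)$. Otherwise $r(K)=r_{M/C}(K)=r(M)-r(E(M)-K)$, and $K$ would be a separator of $M$. So we may choose a maximal set $I\subseteq C-\{a,b\}$ such that $K$ is not a separator of $L_0=(M|(C\cup K))/I$. The set $C_0=C-I$ is a circuit of $L_0$, and $L_0/C_0=(M/C)|K$ is connected. Hence each of $C_0$ and $K$ lies in a component of $L_0$, and as $K$ is not a separator, $L_0$ is connected.

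If $C_0=\{a,b\}$, we take $L=L'=L_0$ and $g=b$. Otherwise let $g\in C_0-\{a,b\}$. By the maximality of $I$ the set $K$ is a separator of $L_0/g$. By (C3) the matroid $L_0$ is the parallel connection along $g$ of the circuit $C_0$ and the connected matroid $L_1=L_0|(K\cup\{g\})$. Contracting a fourth element of $C_0$ would leave a connected matroid by (C2), and so $C_0=\{a,b,g\}$. Now $L=L_0\del g$ is obtained from $L_1$ by replacing $g$ with the series pair $\{a,b\}$, and $L'=L_0/b$ is obtained from $L_1$ by adding $a$ in parallel with $g$. These matroids are as required.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $e$ be an element of a connected matroid $M$, and let $N=N_1\oplus N_2$ be a minor of $M$, where $N_1$ and $N_2$ are connected and non-empty. Then $M$ has a connected minor $M'$ that contains $e$, has $N$ as a minor, and has a partition $(X_1,X_2)$ of its ground set with $E(N_i)\subseteq X_i$ and $\lambda_{M'}(X_1)\le1$.
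\end{lemma}

\begin{proof}
Let $M'$ be a smallest connected minor of $M$ that contains $e$ and has $N$ as a minor. If $E(M')=E(N)\cup\{e\}$, we take $X_1=E(N_1)$. Otherwise let $g\in E(M')-E(N)-\{e\}$. By duality we may assume that $N$ is a minor of $M'/g$. Each $E(N_i)$ lies in a component $K_i$ of $M'/g$, and if $K_1\ne K_2$, we take $X_1=K_1$.

Suppose that $K_1=K_2=K$. Then $N$ is a minor of the connected matroid $(M'/g)|K$, and so $e\notin K$ by the choice of $M'$. By (C3) the matroid $M'$ is the parallel connection along $g$ of the connected matroids $L=M'|(K\cup\{g\})$ and $M'\del K$. By (C1) and (C2) we can reduce the latter to the parallel pair $\{e,g\}$ and then delete $g$. The result is $L$ with $g$ renamed $e$. It is a connected proper minor of $M'$ that contains $e$ and has $N$ as a minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:step}
Let $M$ be a good rooted matroid of path-width $p$.
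\begin{itemize}
\item[\rm(i)] If $p\ge t+c$, then there exist rooted matroids $N$ and $N'$ of path-width at least $p-c$ such that $N\parallel U\preceq M$ and $N'+U\preceq M$.
\item[\rm(ii)] If $p\ge t+3c$, then there exist rooted matroids $N_1$ and $N_2$ of path-width at least $p-3c$ such that $N_1\parallel N_2\preceq M$ or $N_1+N_2\preceq M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ be the root of $M$; it is neither a loop nor a coloop. For (i), tameness gives a circuit $C$ containing $e$ and a component $K$ of $M/C$ with $\pw((M/C)|K)\ge p-d\ge p-c$. Let $L'$ and $g$ be as in Lemma~\ref{lem:pair}, applied with $a=e$ and any $b\in C-\{e\}$. Then $L'=N\parallel U$, where $N=L'\del g$ is rooted at $e$, and $N/e=(M/C)|K$. The existence of $N'$ follows by duality.

For (ii) we apply Lemma~\ref{lem:hull} to $e$ and the minor given by Lemma~\ref{lem:directsum}, obtaining $M'$ and $(X_1,X_2)$. Some minor of $M'$ with ground set $X_i$ has path-width at least $p-c\ge1$. Thus $|X_i|\ge2$, and $\pw(M'|X_i)\ge p-c-1\ge p-2c$ by Lemma~\ref{lem:basic}(ii). By (C4) the matroid $M'$ is the $2$-sum, along an element $b$, of connected good matroids $M_1$ and $M_2$ of path-width at least $p-2c\ge t+c$. We may assume that $e\in E(M_1)$. Let $N_2$ be $M_2$ rooted at $b$.

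By Theorem~\ref{thm:circuit} and Lemma~\ref{lem:pair}, the matroid $M_1$ has a connected minor $L$ such that $\{e,b\}$ is a circuit or a cocircuit of $L$ and $\pw(L/\{e,b\})\ge p-3c$. By (C2) the $2$-sum of $L$ and $M_2$ along $b$ is a minor of $M'$. If $\{e,b\}$ is a circuit, then this $2$-sum, rooted at $e$, is $N_1\parallel N_2$ with $N_1=L\del b$. If $\{e,b\}$ is a cocircuit, then it is $N_1+N_2$ with $N_1=L/b$. In both cases $N_1$ is connected, is rooted at $e$, and satisfies $N_1/e=L/\{e,b\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to iterate Lemma~\ref{lem:step}.

\begin{definition}
Let $\mathcal A_0=U$, and for $i\ge0$ let
$$\mathcal A_{i+1}=\big((\mathcal A_i\parallel U)+U\big)\parallel\big((\mathcal A_i\parallel U)+U\big).$$
\end{definition}

\begin{lemma}\label{lem:AtoPQ}
For every $k\ge1$ the matroid $\mathcal A_k$ has an $M(T_k^+)$ minor, and $\mathcal A_k^*$ has an $M(\cQ_k)$ minor.
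\end{lemma}

\begin{proof}
The matroid $(N\parallel U)+U$ is obtained from $N$ by gluing a triangle to the root and making one of the two new elements the root. It follows by induction that $\mathcal A_k$ is the cycle matroid of the graph obtained from $T_k^+$ by doubling the edges between the apex and the leaves, rooted at an edge between the apex and the root of $T_k$.

Let $\mathcal B_k$ be $M(\cQ_k)$ rooted at the base. Then $\mathcal B_1=U+U$ and $\mathcal B_{k+1}=(\mathcal B_k\parallel U)+(\mathcal B_k\parallel U)$. Since
$$\mathcal A_{k+1}^*=\big((\mathcal A_k^*+U)\parallel U\big)+\big((\mathcal A_k^*+U)\parallel U\big),$$
(C2) and induction give $\mathcal B_k\preceq\mathcal A_k^*$.
\end{proof}

\begin{lemma}\label{lem:ramsey}
Let $i,j\ge0$ be integers, and let $M$ be a good rooted matroid of path-width at least $t+5c(i+j)$. Then $\mathcal A_i\preceq M$ or $\mathcal A_j^*\preceq M$.
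\end{lemma}

\begin{proof}
We use induction on $i+j$. By (C1) we may assume that $i,j\ge1$. Let $N_1,N_2$ be as in Lemma~\ref{lem:step}(ii). By dualizing and exchanging $i$ and $j$ if necessary, we may assume that $N_1\parallel N_2\preceq M$. For $l=1,2$ the matroid $N_l$ is good, and two applications of Lemma~\ref{lem:step}(i) give a rooted matroid $L_l$ with
$$(L_l\parallel U)+U\preceq N_l\quad\hbox{and}\quad\pw(L_l)\ge\pw(M)-5c.$$
Since $L_l\preceq M$, the matroid $L_l$ is good, and we may assume that $\mathcal A_j^*\not\preceq L_l$. By induction $\mathcal A_{i-1}\preceq L_l$ for $l=1,2$, and so $\mathcal A_i\preceq N_1\parallel N_2\preceq M$ by (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ have branch-width at most $w$ and path-width at least $(32wk)^{4w+2}$, and let $h=30wk$. Then $\pw(M)\ge(5w+1)(h+2)^{4w+1}$. By Lemma~\ref{lem:tame} there are integers $t\ge1$ and $d\ge6$ such that $M$ has a $(t,d)$-tame minor $M'$ of path-width $t+hd$. Passing to a component, we may assume that $M'$ is connected, and we root it arbitrarily. We have $c=w(d+8)\le3wd$, and so $\pw(M')\ge t+10ck$. By Lemma~\ref{lem:ramsey} the matroid $M'$ has an $\mathcal A_k$ or $\mathcal A_k^*$ minor. By Lemmas~\ref{lem:AtoPQ} and~\ref{lem:universal} it has an $M(P)$ or $M(Q)$ minor.
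\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The construction in this section exploits the freely placed elements that Section~\ref{sec:tame} was designed to avoid.

\begin{definition}
A {\em fan matroid} is a binary matroid $\Phi$ whose fundamental graph with respect to some basis is a path $e_1e_2\cdots e_n$; its {\em ends} are $e_1$ and $e_n$. Let $\beta(M)$ be the largest size of a fan matroid that is a minor of $M$.
\end{definition}

The cycle matroid of the fan with $k$ vertices is a fan matroid of size $2k-3$. Every subpath of $e_1\cdots e_n$ determines a fan matroid that is a minor of $\Phi$. The number $\lambda_\Phi(Y)$ is the rank over $GF(2)$ of the adjacency matrix between $Y$ and its complement in the path~\cite{Oum}. If this rank is at most one, then the edges leaving $Y$ form a complete bipartite graph. Hence
\begin{itemize}
\item[$(*)$] if $\lambda_\Phi(Y)\le1$, then $Y$ or its complement is a singleton or an initial segment of the path.
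\end{itemize}

\begin{lemma}\label{lem:free}
Let $N$ be the free extension of a matroid $S$ by an element $f$. Every fan matroid with at least six elements that is a minor of $N$ is a minor of $S$; in particular, it does not contain $f$.
\end{lemma}

\begin{proof}
Let $\Phi$ be such a minor. It has rank at least three, it has a three-element circuit $C$, and each of its elements lies in a circuit of size at most three. In $N$, and hence in every minor of $N$, all circuits containing $f$ are spanning. So $f\notin E(\Phi)$.

If $\Phi$ is not a minor of $S$, then $\Phi=N'/f$ for a minor $N'$ of $N$ in which $f$ is neither a loop nor a coloop. The set $C\cup\{f\}$ does not span $N'$, so $C$ is a circuit of $N'$. Extend two elements of $C$ to a basis $B$ of $N'\del f$, choose $g\in B-C$, and contract $B-C-\{g\}$ in $N'$. In the resulting matroid of rank three, $C\cup\{g\}$ consists of four distinct points, and $f$ lies in no circuit of size at most three. Contracting $f$ gives a $U_{2,4}$ minor of the binary matroid $\Phi$, a contradiction.
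\end{proof}

\begin{lemma}\label{lem:amplify}
Let $m\ge1$ and $b\ge5$ be integers, and let $S$ be a connected matroid of branch-width at most $w$ with $\pw(S)\ge3$ and $\beta(S)\le b$. Then there exists a connected matroid $S'$ of branch-width at most $w+1$ such that $\pw(S')-2\ge m(\pw(S)-2)$ and $\beta(S')\le b+10m$.
\end{lemma}

\begin{proof}
Let $N_1$ be the free extension of $S$ by an element $f$. Let $N_{i+1}$ be obtained from $N_1$ by taking, at each $g\in E(S)$, the $2$-sum with a copy of $N_i$ along its root. All these matroids are connected, and we root them at $f$. A $2$-sum has branch-width at most the larger branch-width of its parts, and so each $N_i$ has branch-width at most $w+1$. We show that $S'=N_m$ is as required.

In $N_{i+1}$ let $X_g$ be the set of elements of the copy attached at $g$; thus $\lambda_{N_{i+1}}(X_g)=1$. By (C2), a connected minor of $N_{i+1}$ with at most one element outside $X_g$ is isomorphic to a minor of $N_i$, with that element corresponding to the root. Likewise, a connected minor with at most one element in each $X_g$ is isomorphic to a minor of $N_1$, with $f$ corresponding to itself.

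\begin{claim}\label{cl:gain}
$\pw(N_{i+1})\ge\pw(N_i)+\pw(S)-2$.
\end{claim}

\noindent
Consider any order of $E(N_{i+1})$. For each $g$ the matroid $N_{i+1}|X_g$ has path-width at least $\pw(N_i)-1$. So we can choose $x_g\in X_g$ such that the initial segment $A_g$ ending with $x_g$ satisfies $\lambda_{N_{i+1}|X_g}(A_g\cap X_g)\ge\pw(N_i)-1$. The order of the elements $x_g$ induces an order of $E(S)$. Choose $g$ such that the initial segment $A$ of $E(S)$ ending with $g$ has $\lambda_S(A)\ge\pw(S)$. Delete $f$, and use (C1) to reduce $X_{g'}$ to $x_{g'}$ for every $g'\ne g$, so that $x_{g'}$ takes the place of $g'$. The resulting minor $M$ is the $2$-sum of $S$ and $N_i$ at $g$. Now $M|X_g=N_{i+1}|X_g$ and $M/X_g=S/g$, and so~\eqref{eq:super} gives
$$\lambda_{N_{i+1}}(A_g)\ge(\pw(N_i)-1)+(\pw(S)-1).$$
This proves Claim~\ref{cl:gain}.

\begin{claim}\label{cl:end}
A fan matroid that is a minor of $N_i$ and has the root as an end has at most $5i$ elements.
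\end{claim}

\noindent
For $i=1$ this follows from Lemma~\ref{lem:free}. Let $e_1\cdots e_n$ be such a minor of $N_{i+1}$, where $e_1=f$ and $n\ge2$. By $(*)$ the set $X_g$ containing $e_n$ meets the path in a segment $\{e_l,\ldots,e_n\}$, and every other $X_{g'}$ meets it in at most one element. The subpath $e_1\cdots e_l$ gives a minor of $N_1$ containing $f$, so $l\le5$. The subpath $e_{l-1}\cdots e_n$ gives a minor of $N_i$ with the root as an end, and so it has at most $5i$ elements by induction. This proves Claim~\ref{cl:end}.
\medskip

Since $\pw(N_1)\ge\pw(S)$, Claim~\ref{cl:gain} gives the bound on $\pw(N_m)$. We finish by proving $\beta(N_i)\le b+10i$ by induction. Lemma~\ref{lem:free} gives $\beta(N_1)\le b$. Let $\Phi$ be a fan matroid that is a minor of $N_{i+1}$. If some $X_g$ contains all but at most one element of $\Phi$, then $\Phi$ is isomorphic to a minor of $N_i$. Otherwise, by $(*)$, at most two of the sets $X_g\cap E(\Phi)$ have more than one element, and each of these is an initial or a final segment. Together with the adjacent element of the path, such a segment gives a minor of $N_i$ with the root as an end, and so it has at most $5i$ elements by Claim~\ref{cl:end}. Shortening each such segment to its innermost element leaves a minor of $N_1$. Hence $|E(\Phi)|\le b+10i$.
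\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The matroid $U_{3,6}$ has branch-width three and path-width three, and $\beta(U_{3,6})\le6$. Applying Lemma~\ref{lem:amplify} $j$ times gives a matroid $M$ of branch-width at most $j+3$ with $\pw(M)\ge m^j+2$ and $\beta(M)\le10jm+6$. Since $M(F)$ is a fan matroid with $10jm+7$ elements, $M$ has no $M(F)$ minor.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CO} M.~Choi and S.~Oum, Excluding a forest vertex-minor, arXiv:2612.13111.

\bibitem{Dang} T.~N.~Dang, {\em Minors of graphs of large path-width}, Ph.D.\ thesis, Georgia Institute of Technology, 2018.

\bibitem{DT} T.~N.~Dang and R.~Thomas, Minors of two-connected graphs of large path-width, arXiv:1712.04549.

\bibitem{Dean} N.~Dean, Open problems, in {\em Graph Structure Theory}, Contemp.\ Math.\ {\bf147}, Amer.\ Math.\ Soc., 1993, 677--688.

\bibitem{GGW} J.~Geelen, B.~Gerards and G.~Whittle, Excluding a planar graph from $GF(q)$-representable matroids, {\em J.~Combin.\ Theory Ser.~B} {\bf97} (2007), 971--998.

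\bibitem{GHMO} J.~P.~Gollin, K.~Hendrey, D.~Mayhew and S.~Oum, Obstructions for bounded branch-depth in matroids, {\em Advances in Combinatorics} 2021:4.

\bibitem{HJMW} T.~Huynh, G.~Joret, P.~Micek and D.~R.~Wood, Seymour's conjecture on $2$-connected graphs of large pathwidth, {\em Combinatorica} {\bf40} (2020), 839--868.

\bibitem{Kashyap} N.~Kashyap, Matroid pathwidth and code trellis complexity, {\em SIAM J.~Discrete Math.} {\bf22} (2008), 256--272.

\bibitem{KMOW} O.~Kwon, R.~McCarty, S.~Oum and P.~Wollan, Obstructions for bounded shrub-depth and rank-depth, {\em J.~Combin.\ Theory Ser.~B} {\bf149} (2021), 76--91.

\bibitem{Oum} S.~Oum, Rank-width and vertex-minors, {\em J.~Combin.\ Theory Ser.~B} {\bf95} (2005), 79--100.

\bibitem{Oxley} J.~Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{GM1} N.~Robertson and P.~D.~Seymour, Graph minors.\ I.\ Excluding a forest, {\em J.~Combin.\ Theory Ser.~B} {\bf35} (1983), 39--61.

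\bibitem{GM5} N.~Robertson and P.~D.~Seymour, Graph minors.\ V.\ Excluding a planar graph, {\em J.~Combin.\ Theory Ser.~B} {\bf41} (1986), 92--114.

\end{thebibliography}

\end{document}
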